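\documentclass[preprint,pre]{revtex4-1}
\usepackage{amssymb,amsmath,bm}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\rr}{{\bf r}}
\newcommand{\bl}{{\bf l}}
\newcommand{\bn}{{\bf n}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\begin{document}

\title{Threshold and order of the Turing transition in oscillator chains with power-law coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the exact threshold of the Turing instability in a ring of activator-inhibitor oscillators whose coupling decays with distance as $r^{-\alpha}$, for every size and every $\alpha$. For $0\le\alpha\le 1$ we also determine the order of the transition in long chains with generic nonlinear kinetics. For $0<\alpha<1$ the threshold is a polygon with infinitely many sides, and explicit coefficients decide whether the onset is continuous. For $\alpha=1$ the onset is discontinuous whenever one quadratic coefficient is nonzero: just beyond threshold no stationary state below a fixed amplitude is stable, whatever its shape. In the Meinhardt-Gierer model this holds for all parameter values.
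\end{abstract}

\maketitle

\section{Introduction}

A uniform assembly of cells can organize itself into a spatial pattern when the cells exchange an activator and an inhibitor at different rates \cite{turing,gierer}. Two questions arise for any such system. One is where the uniform state loses stability. The other is whether a stable pattern then grows continuously from zero amplitude. Both answers depend on how far the interaction reaches.

A coupling which decays as a power $r^{-\alpha}$ of the distance connects the all-to-all and nearest-neighbor cases \cite{rogers}. Viana, Silva, and Lopes \cite{viana} obtained conditions for the Turing instability in chains of this kind, and later considered planar lattices \cite{silva}. The conditions of Ref.~\cite{viana} involve only the largest value of the Fourier transform of the coupling, and treat all smaller values as available. The nonlinear regime was explored there by simulation. For $\alpha<1$, however, the spectrum of the coupling is known to stay discrete in the infinite chain, with almost all modes near one accumulation point \cite{campa,gupta,defenu}.

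Nonlinear results are available in related settings. Amplitude equations have been derived for fractional diffusion \cite{golovin,rizzo}, which is the continuum counterpart of $1<\alpha<3$, and Ref.~\cite{rizzo} finds that superdiffusion favors a subcritical onset. Hysteresis and single differentiated nodes occur on heterogeneous networks \cite{nakao,wolfrum}. In symmetric systems, such as globally coupled ones, quadratic terms generically destabilize the primary branches \cite{ihrig}. The closest rigorous results concern the Swift-Hohenberg equation on large graphs, near an isolated eigenvalue of the limiting coupling \cite{bramburger,medvedev}. These approaches follow particular modes or branches. They do not decide the order of the transition when unboundedly many modes of widely different wavelengths become unstable together, as happens at $\alpha=1$.

This work replaces the conditions of Ref.~\cite{viana} by necessary and sufficient ones, and then answers the nonlinear question for $0\le\alpha\le1$ and generic two-species kinetics. The results on discontinuous onset cover all small stationary states, with no assumption of periodicity, symmetry, or variational structure. The main step is the case $\alpha=1$, where we show that the coupling of the infinite chain is an integral of conditional expectations.

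The paper is arranged as follows. Section II presents the model. Section III orders the Fourier modes and obtains the threshold. Section IV classifies the transition and applies the result to the Meinhardt-Gierer model. Section V contains our conclusions.

\section{Oscillator chain with power-law coupling}

We take a ring of $N=2N'+1$ oscillators, and let $u_k\in\mathbb{R}^2$ be the deviation of the two concentrations from equilibrium at site $k$. The model of Ref.~\cite{viana} is
\begin{equation}
\label{chain}
\dot u_k=F(u_k)-D(\Lambda u)_k,\qquad
(\Lambda u)_k=u_k-\frac{1}{\kappa}\sum_{r=1}^{N'}\frac{u_{k-r}+u_{k+r}}{r^\alpha},
\end{equation}
where $\kappa=2\sum_{r=1}^{N'}r^{-\alpha}$ and $D={\rm diag}(D_x,D_y)$ is positive. The field $F$ is smooth near the origin, and $F(0)=0$. An uncoupled oscillator is stable, so $J=F'(0)$ has $\tr J<0$ and $\det J>0$. We write
\begin{equation}
F(u)=Ju+F_2(u,u)+F_3(u,u,u)+O(|u|^4)
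\end{equation}
with symmetric multilinear $F_2$ and $F_3$, and use the parameters
\begin{equation}
P=\tr(D^{-1}J),\qquad Q=\det(D^{-1}J)>0 .
\end{equation}
The average over sites is $\langle\cdot\rangle$, and $\|f\|^2=\langle|f|^2\rangle$. The letter $C$ denotes positive constants independent of $N$, which may change from line to line.

\section{Linear stability}

The mode $e^{2\pi isk/N}$ is an eigenvector of $\Lambda$ with eigenvalue
\begin{equation}
\label{lam}
\lambda_s=\lambda_{-s}=1-\frac{2}{\kappa}\sum_{r=1}^{N'}\frac{\cos(2\pi sr/N)}{r^\alpha},
\end{equation}
which is $2\sigma_\alpha(s,N)$ in the notation of Ref.~\cite{viana}. Its amplitude evolves with the matrix $J-\lambda_sD$. This matrix has negative trace and determinant $D_xD_y\Delta(\lambda_s)$, where $\Delta(\lambda)=\lambda^2-P\lambda+Q$. Hence there is a growing mode if and only if
\begin{equation}
\label{exact}
P>P_N(Q)\equiv\min_{1\le s\le N'}\left(\lambda_s+\frac{Q}{\lambda_s}\right).
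\end{equation}
The general conditions of Ref.~\cite{viana} amount to minimizing over a whole interval $0<\lambda\le2\sigma_{max}$ instead.

To locate the minimum we show that, {\it for every odd $N$ and every $\alpha>0$,}
\begin{equation}
\label{order}
0=\lambda_0<\lambda_1<\dots<\lambda_{N'} .
\end{equation}
The first inequality is evident. For $1\le s<N'$, let $b$ and $c$ be the sine and cosine of $\pi s/N$, and $b'$ and $c'$ those of $\pi(s+1)/N$. Summing a geometric series gives
\[
1+2\sum_{r=1}^{N'}e^{-2rt}\cos\frac{2\pi sr}{N}
=\sinh t\;\frac{\cosh t-(-1)^s c\,e^{-Nt}}{\cosh^2t-c^2}.
\]
Since $r^{-\alpha}=2^\alpha\Gamma(\alpha)^{-1}\int_0^\infty t^{\alpha-1}e^{-2rt}dt$, the difference $\lambda_{s+1}-\lambda_s$ is a positive multiple of $\int_0^\infty t^{\alpha-1}\sinh t\,\psi(t)\,dt$, where
\[
\psi(t)=\frac{(c-c')\cosh t-(-1)^se^{-Nt}(\cosh^2t-cc')}{(\cosh^2t-c^2)(\cosh^2t-c'^2)} .
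\]
For odd $s$ this function is positive. For even $s$ we have $N\ge7$ and $b\ge4/N$. The logarithmic derivative of $e^{-Nt}(\cosh^2t-cc')/\cosh t$ is then at most
\[
-N+\frac{2\sinh t\,(1+\sinh t)}{\sinh^2t+b^2}\le-N+2+\frac1b<0 .
\]
So $\psi$ changes sign at most once, from negative to positive. As $t^{\alpha-1}\sinh t$ is increasing, it suffices to show that $\int_0^\infty\psi\,dt>0$. The first term of $\psi$ integrates to $\pi\tan(\pi/2N)/(2bb')$. In the second term, the factor multiplying $e^{-Nt}$ is
\[
\frac{1}{c+c'}\left(\frac{c}{\cosh^2t-c^2}+\frac{c'}{\cosh^2t-c'^2}\right)
\le\frac{1-cc'}{b^2b'^2}\le\frac{2}{bb'},
\]
because $1-cc'-bb'=1-\cos(\pi/N)\le\sin^2(\pi/N)\le bb'$. Thus $\int_0^\infty\psi\,dt\ge(\pi^2/4-2)/(Nbb')>0$, which proves (\ref{order}).

It follows that the unstable values of $|s|$ form a single interval of integers. The minimum in (\ref{exact}) is attained at the mode $s$ for which $\lambda_{s-1}\lambda_s\le Q\le\lambda_s\lambda_{s+1}$, with the convention $\lambda_{N'+1}=\infty$.

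We now let $N\to\infty$, and call $\Sigma_\alpha$ the limit of the set $\{\lambda_s\}$. The threshold tends to
\begin{equation}
\label{pc}
P_c(Q)=\min_{\lambda\in\Sigma_\alpha\setminus\{0\}}\left(\lambda+\frac Q\lambda\right),
\end{equation}
and we denote the minimizer by $\lambda_c$. For $\alpha=0$ one has $\Sigma_0=\{0,1\}$ and $P_c=1+Q$, as in Ref.~\cite{viana}. For $\alpha>1$ the series in (\ref{lam}) converges uniformly in $2\pi s/N$, and the limit of $\lambda_s$ is monotonic on $[0,\pi]$ by (\ref{order}). Evaluating it at $\pi$ gives
\begin{equation}
\label{short}
\Sigma_\alpha=[0,2-2^{1-\alpha}],\qquad \lambda_c=\min(\sqrt Q,\,2-2^{1-\alpha}).
\end{equation}

For $0<\alpha\le1$ we split the sum in (\ref{lam}) at $r_0=N/2s$. Sums of consecutive cosines are bounded by $1/\sin(\pi s/N)\le r_0$, so summation by parts bounds the part $r>r_0$ by $r_0^{1-\alpha}$. When $\alpha=1$ the other part is $\ln r_0+O(1)$, and therefore
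\begin{equation}
\label{log}
\lambda_s=\frac{\ln(1+|s|)+O(1)}{\ln N}\qquad(\alpha=1),
\end{equation}
uniformly for $|s|\le N'$. Thus (\ref{short}) also holds at $\alpha=1$. For $Q<1$ the first unstable mode has of the order of $N^{\sqrt Q}$ maxima, with an exponent set by the kinetics and the coupling constants.

When $0<\alpha<1$ the same splitting gives $|1-\lambda_s|\le Cs^{\alpha-1}$. For fixed $s$ the Riemann sums converge \cite{gupta,defenu} to
\begin{equation}
\label{disc}
\lambda_s^\infty=1-(1-\alpha)\int_0^1\frac{\cos\pi s\xi}{\xi^\alpha}\,d\xi
=1-\frac{1-\alpha}{\Gamma(\alpha)}\int_0^\infty t^\alpha\,\frac{1-(-1)^se^{-t}}{t^2+\pi^2s^2}\,dt .
\end{equation}
These numbers increase strictly from $0$ toward $1$. Indeed, $\lambda_1^\infty>0$, and for $s\ge1$ the difference $\lambda^\infty_{s+1}-\lambda^\infty_s$ is a positive multiple of $\int_0^\infty t^\alpha\psi\,dt$, where now
\[
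\psi=\frac{b'^2-b^2-(-1)^se^{-t}(2t^2+b^2+b'^2)}{(t^2+b^2)(t^2+b'^2)},\qquad b=\pi s,\quad b'=b+\pi .
\]
This is positive for odd $s$. For even $s$ its numerator is increasing and $\int_0^\infty\psi\,dt\ge(\pi^2/2-b'/b-b/b')/(bb')>0$, so the previous argument applies. Hence, for $0<\alpha<1$,
\begin{equation}
\label{polygon}
P_c(Q)=\begin{cases}
\lambda_s^\infty+Q/\lambda_s^\infty, & \lambda^\infty_{s-1}\lambda^\infty_s\le Q\le\lambda^\infty_s\lambda^\infty_{s+1},\quad s=1,2,\dots\\
1+Q, & Q\ge1 .
\end{cases}
\end{equation}
This is a polygon with infinitely many sides. For $0<Q<1$ it lies strictly above the curve $P=2\sqrt Q$ of Ref.~\cite{viana}, except at the points $Q=(\lambda_s^\infty)^2$. The conditions given there are therefore not sufficient, even in an infinite chain.

In particular, the stable region does not shrink monotonically with $\alpha$. Each $\lambda^\infty_s$ goes continuously from $1$ to $0$ as $\alpha$ goes from $0$ to $1$. Fix $Q<1$, and let $\alpha_s$ be the smallest root of $\lambda_s^\infty=\sqrt Q$, so that $\alpha_1<\alpha_2<\cdots$. At each $\alpha_s$ we have $P_c=2\sqrt Q$. Just below $\alpha_{s+1}$ we have $\lambda^\infty_s<\sqrt Q<\lambda^\infty_{s+1}$, and so $P_c>2\sqrt Q$. By taking $P$ slightly above $2\sqrt Q$ we obtain as many alternations of stability and instability as we wish.

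\section{Nonlinear reaction-diffusion chain}

\subsection{Stability analysis}

By a {\it pattern} we mean any sequence of stationary states $u^N$ of (\ref{chain}), for infinitely many odd $N$, at fixed $\alpha$, $F$, and $D$. Its amplitude is $\limsup_N\max_k|u^N_k|$. With $L_N=F'(u^N)-D\Lambda$, its growth rate is
\begin{equation}
\label{rate}
\gamma_*=\lim_{t\to\infty}\frac1t\ln\limsup_{N\to\infty}\|e^{tL_N}\| .
\end{equation}
The limit exists by submultiplicativity. We call the pattern {\it stable} if $\gamma_*\le0$, which allows for the neutral mode of translation. If $\gamma_*>0$, then for every $t$ there are perturbations of long chains which are amplified by at least $e^{\gamma_*t}-o(1)$ in time $t$.

Fix a matrix $D^0$ at threshold, and consider all $D$ in a small neighborhood of $D^0$ with $P>P_c(Q)$. The transition is {\it continuous} if each such $D$ has a stable pattern, with amplitude tending to zero as $D\to D^0$. It is {\it discontinuous} if there is a $\rho_0>0$, independent of $D$, such that no stable pattern has amplitude below $\rho_0$.

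Zero is a simple eigenvalue of $J-\lambda_cD^0$, because the trace is negative. Let $\rr$ and $\bl$ be right and left null vectors with $\bl\cdot\rr=1$, and put
\begin{equation}
\bn=F_2(\rr,\rr),\qquad g=\bl\cdot\bn .
\end{equation}
When $\lambda_c=\lambda_s^\infty$ we also need the Landau coefficient
\begin{equation}
\label{landau}
\ell=\bl\cdot\left[\tfrac34F_3(\rr,\rr,\rr)-F_2(\rr,J^{-1}\bn)-\tfrac12F_2\big(\rr,(J-\lambda^\infty_{2s}D^0)^{-1}\bn\big)\right].
\end{equation}
Our main result is the following classification, in which $Q$ is evaluated at $D^0$.

\begin{itemize}
\item[(i)] {\it If $\alpha=0$, or if $0<\alpha\le1$ and $Q>1$, the transition is discontinuous whenever $g\ne0$.}
\item[(ii)] {\it If $0<\alpha<1$ and $\lambda^\infty_{s-1}\lambda^\infty_s<Q<\lambda^\infty_s\lambda^\infty_{s+1}$, the transition is discontinuous for $\ell>0$ and continuous for $\ell<0$. In the latter case the stable pattern exists for all large $N$, and it is dominated by the same mode $s$ for all of them.}
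\item[(iii)] {\it If $\alpha=1$, the transition is discontinuous for every $Q$ whenever $g\ne0$.}
\end{itemize}

The next three subsections prove these statements. Constants depend only on $\alpha$, $F$, and $D^0$.

\subsection{Onset at the accumulation point}

In case (i) we have $\lambda_c=1$, and $\Delta(1)<0$ beyond threshold. Let
\[
m(u)=\det[F'(u)-D]=m(0)+\omega(u)+O(|u|^2),
\]
with $\omega$ linear and $m(0)<0$. At threshold the adjugate of $J-D$ is $\tr(J-D)\,\rr\,\bl^T$, so that $\omega(\rr)=2g\tr(J-D)\ne0$. The matrix $J-\lambda D^0$ is invertible at all other points of $\Sigma_\alpha$. By compactness, for $D$ near $D^0$ and large $N$,
\begin{equation}
\label{coerc}
|v|^2\le C\left(|(J-\lambda_sD)v|^2+|\omega(v)|^2\right)\qquad\mbox{for all $s$ and $v\in\mathbb{C}^2$.}
\end{equation}

Suppose that a stable pattern has amplitude below a small $\rho_0$. Call site $k$ active if $m(u_k)\le m(0)/2$. The matrices $F'(u_k)-D$ are close to $J-D^0$, so their eigenvalues are real. At an active site one of them exceeds some $\gamma_0>0$, which depends on $D$ but not on $k$ or $N$. By Section III, $N^{-1}\sum_s|1-\lambda_s|\to0$. Duhamel's formula in the trace norm then gives, for fixed $t$,
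\[
N^{-1}\tr e^{tL_N}=\big\langle\tr e^{t[F'(u_k)-D]}\big\rangle+o(1).
\]
Stability implies that the eigenvalues of $L_N$ have real parts at most $o(1)$, so the left side is at most $2+o(1)$. The fraction of active sites is thus at most $2e^{-\gamma_0t}+o(1)$. Since $t$ is arbitrary, this fraction tends to zero.

At the other sites $\omega(u_k)\ge-C|u_k|^2$. Averaging (\ref{chain}) gives $\langle F(u)\rangle=0$, and so $|\langle\omega(u)\rangle|\le C\|u\|^2$. Together these facts give $\langle|\omega(u)|\rangle\le C\|u\|^2+o(1)$, whence $\|\omega(u)\|^2\le C\rho_0\|u\|^2+o(1)$. Also $\|(J-D\Lambda)u\|\le C\rho_0\|u\|$. Summing (\ref{coerc}) over the Fourier coefficients of $u$, we find
\[
\|u\|^2\le C\rho_0\|u\|^2+o(1).
\]
For small $\rho_0$ this forces $\|u\|\to0$. But then almost all sites are active, a contradiction. This proves (i). The argument also covers $\alpha=1$ with $Q=1$ at threshold, for those $D$ which have $\Delta(1)<0$.

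\subsection{Onset at an isolated mode}

In case (ii) we carry out the classical Lyapunov-Schmidt reduction and exchange of stability \cite{crandall}, with estimates uniform in $N$. For $D$ near $D^0$ and large $N$, all eigenvalues of the matrices $J-\lambda_jD$ have real parts below a negative constant, except for one small real eigenvalue $\gamma$ at $j=\pm s$. If $P>P_c$, then $\gamma$ has a positive limit as $N\to\infty$. In this subsection $\rr$ and $\bl$ are the eigenvectors belonging to $\gamma$, and $\bn$ and $\ell$ are computed at the actual $D$ and $N$. They are close to their threshold values.

Let $\vartheta_k=2\pi sk/N$, and let $\Pi$ be the spectral projection of $L^0=J-D\Lambda$ onto the span of $\rr\cos\vartheta$ and $\rr\sin\vartheta$. We use the norm
\[
\|f\|_*^2=\|f\|^2+N^2\langle|f_{k+1}-f_k|^2\rangle .
\]
Uniformly in $N$, this norm controls $\max|f_k|$, composition with $F$ is smooth in it, and $L^0$ has a bounded inverse on the kernel of $\Pi$.

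Write a stationary state as $u=A\rr\cos(\vartheta+\varphi)+h$, with $A\ge0$ and $\Pi h=0$. Then
\begin{equation}
\label{slave}
h=-(L^0)^{-1}(1-\Pi)[F(u)-Ju],
\end{equation}
so $\|h\|_*\le C\max|u_k|\,\|u\|_*$. If $\max|u_k|$ is small, this gives first $\|u\|_*\le CA$ and then $\|h\|_*\le CA^2$. Substituting once more,
\[
h=-\tfrac12A^2\left[J^{-1}\bn+(J-\lambda_{2s}D)^{-1}\bn\cos2(\vartheta+\varphi)\right]+O(A^3).
\]
We multiply the stationary equation by $2\bl\cos(\vartheta+\varphi)$ and average. For $N>4s$ the result is
\begin{equation}
\label{amp}
\Psi(A)\equiv\gamma A+\ell A^3+O(A^4)=0 .
\end{equation}
If $\ell>0$, the only small solution is $u=0$, which is unstable. The transition is then discontinuous.

If $\ell<0$, we restrict to states even in $k$. The implicit function theorem solves (\ref{slave}) for $h(A)$, with derivatives bounded uniformly in $N$. Equation (\ref{amp}) has a root with $A^2=(\gamma/|\ell|)[1+O(A)]$, which gives a stationary state. Since $\|L_N-L^0\|=O(A)$, the operator $L_N$ has a two-dimensional spectral subspace close to the range of $\Pi$. On the complementary subspace $e^{tL_N}$ decays uniformly in $N$, by a contour integral of the resolvent. Reflection symmetry splits the critical subspace into an even and an odd eigenvector.

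Differentiating along $h(A)$ gives $L_N\partial_Au=\Psi'(A)\rr\cos\vartheta$, with $\partial_Au=\rr\cos\vartheta+O(A)$. Projecting on the even eigenvector shows that its eigenvalue is $\Psi'(A)[1+O(A)]=-2\gamma[1+O(A)]<0$. Next, $v_k=u_{k+1}-u_{k-1}$ is odd and is proportional to $\rr\sin\vartheta$ up to a relative error $O(A)$. Subtracting the stationary equations at $k\pm1$ gives
\[
\|L_Nv\|\le C\max|u_{k+1}-u_k|\,\|v\|\le CN^{-1/2}\|v\| .
\]
The odd eigenvalue therefore tends to zero, and $\gamma_*=0$. This proves (ii).

\subsection{Marginal coupling}

It remains to treat $\alpha=1$ with $Q\le1$ at threshold, and we may assume $\Delta(1)\ge0$. Then
\[
\lambda_*\equiv P/2<1,\qquad \mu\equiv\lambda_*^2-Q>0,
\]
and $\mu\to0$ as $D\to D^0$. By (\ref{log}), however small $\mu$ is, the unstable modes span a number of octaves which diverges with $N$, and the preceding reduction is not available. We suppose that a stable pattern has amplitude below $\rho_0$, and reach a contradiction in five steps.

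\paragraph*{Step 1: the infinite chain.}
Fix a free ultrafilter on the set of sizes $N$, that is, a consistent choice of subsequential limits. The uniformly bounded sequences $f=(f^N)$ of functions on the rings form a commutative $C^*$-algebra with the state $\EE f=\lim\langle f^N\rangle$. By the Gelfand and Riesz theorems they are random variables on a probability space with expectation $\EE$, and they are dense in its $L^2$ space. The coupling induces a self-adjoint operator on $L^2$, again called $\Lambda$, whose spectrum lies in $[0,1]$ by (\ref{log}). Continuous functions of $\Lambda$ pass to the limit by polynomial approximation. The pattern becomes a bounded random vector $u$ with
\begin{equation}
\label{stat}
\Lambda u=G(u),\qquad G=D^{-1}F .
\end{equation}

Let $E_\tau$ be the spectral projection of $\Lambda$ on $[0,\tau]$, so that $E_\tau=1$ for $\tau\ge1$. For $0<\tau<1$, let $\Phi_\tau$ be induced by the Fej\'er means, whose multipliers are $(1-|s|/\lfloor N^\tau\rfloor)_+$. It preserves positivity and constants. By (\ref{log}), it is the identity on the spectral subspace $\Lambda<\tau$ and vanishes on the subspace $\Lambda>\tau$. Hence $\Phi_{\tau'}\to E_\tau$ strongly as $\tau'\downarrow\tau$. An orthogonal projection in $L^2$ which preserves positivity and constants is a conditional expectation \cite{bahadur}. Thus there are increasing $\sigma$-algebras ${\cal F}_\tau$ such that
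\begin{equation}
\label{hier}
E_\tau=\EE(\,\cdot\,|{\cal F}_\tau),\qquad \Lambda=\int_0^1(1-E_\tau)\,d\tau .
\end{equation}
The martingale $E_\tau u$ describes the pattern seen with a resolution of $N^{1-\tau}$ sites.

\paragraph*{Step 2: stability at each scale.}
For $0<\tau\le1$, we claim that
\begin{equation}
\label{ltau}
L_\tau=F'(u)-D\max(\Lambda,\tau)\quad\mbox{has no spectrum in ${\rm Re}\,z>0$.}
\end{equation}
On the finite ring, multiplication by $e^{2\pi ijk/N}$ is unitary, commutes with $F'(u^N)$, and changes $\lambda_s$ into $\lambda_{s+j}$. Take $\tau<1$ and $N^\tau\le j\le2N^\tau$, and measure $|s+j|$ modulo $N$. If $|s|\ge4N^\tau$, then $|s+j|$ is comparable to $|s|$. Otherwise $N^\tau/\ln N\le|s+j|\le6N^\tau$ for all but a fraction $O(1/\ln N)$ of the $j$. By (\ref{log}), the mean over $j$ of $|\lambda_{s+j}-\max(\lambda_s,\tau)|^2$ therefore tends to zero uniformly in $s$.

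Let $L_{N,\tau}$ be the finite version of $L_\tau$, and let $M_j$ be the multiplier $\lambda_{s+j}-\max(\lambda_s,\tau)$. Duhamel's formula gives, for $\|f\|=1$,
\[
\|e^{tL_{N,\tau}}f\|\le\|e^{tL_N}\|+Ce^{Ct}\int_0^t\|M_je^{t'L_{N,\tau}}f\|\,dt' .
\]
After averaging over $j$ the last term is $o(1)$, uniformly in $f$. So $\|e^{tL_\tau}\|\le\limsup_N\|e^{tL_N}\|$, and this extends to $\tau=1$ by continuity. Since $\gamma_*\le0$, (\ref{ltau}) follows.

\paragraph*{Step 3: a scalar inequality.}
The matrix $D^{-1}J-\lambda_*$ has square $\mu$. At threshold it is nilpotent, and it is nonzero because $\tr J<0$. Fix a vector $e_2$ not parallel to $\rr$, put $e_1=(D^{-1}J-\lambda_*)e_2$, and write $u=pe_1+qe_2$. In these coordinates we define $a_1,a_2,\theta,V$, as functions of $u$ and a real $z$, by
\begin{equation}
\label{jordan}
G'(u)-\lambda_*-zD^{-1}=\begin{pmatrix}a_1&1/\theta\\V&a_2\end{pmatrix}
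=\begin{pmatrix}0&1\\\mu&0\end{pmatrix}+O(|u|+|z|).
\end{equation}
We expand
\begin{equation}
\label{vexp}
V=\mu+\beta p+\beta'q-\beta''z+O(|u|^2).
\end{equation}
At threshold $e_1$ is parallel to $\rr$ and the coordinate $q$ is proportional to $\bl\cdot Du$. Hence $\beta$ is a nonzero multiple of $g$, and we make it positive by changing the sign of $e_2$ if necessary. Also $\beta''>0$: differentiating the determinant of (\ref{jordan}) in $z$, at threshold and $u=0$, gives $\beta''=-\tr(J-\lambda_*D)/\det D$.

Let
\[
\rho=\max(\mu,\|u\|_\infty)>0 ,
\]
where $\|\cdot\|_n$ now denotes the $L^n$ norm on the probability space. We can make $\rho$ as small as we like by reducing $\rho_0$ and the neighborhood of $D^0$. Choose $C_0$ such that $V\le-\rho$ at $z=C_0\rho$, and restrict $z$ to $[0,C_0\rho]$. Put
\[
\tau_1=\lambda_*+C_1\rho,\qquad \tau_2=\lambda_*+\eta .
\]
The large constant $C_1$ is chosen below, then $\eta$ is chosen small, and finally $\rho\ll\eta^2$. The constants $C$ do not depend on $\eta$. Until the end of Step 4 we assume $\tau_1<1$.

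First, $u$ is ${\cal F}_{\tau_2}$-measurable. Indeed, with $\tilde u=(1-E_{\tau_2})u$ and $G_1(u)=G(u)-G'(0)u$, Eq.~(\ref{stat}) gives
\[
[\Lambda-G'(0)]\tilde u=(1-E_{\tau_2})[G_1(u)-G_1(E_{\tau_2}u)] .
\]
Since $\Delta(\lambda)\ge\eta^2/2$ for $\lambda\ge\tau_2$, we get $\|\tilde u\|_2\le C\rho\eta^{-2}\|\tilde u\|_2$, and so $\tilde u=0$.

We may therefore work in $L^2({\cal F}_{\tau_2})$, which reduces $L_{\tau_1}$. On this space
\[
T\equiv\max(\Lambda,\tau_1)-\lambda_*=\eta-\int_{\tau_1}^{\tau_2}E_\tau\,d\tau ,
\]
so $T$ has norm at most $2\eta$ in every $L^n$. Eliminating the second component of $D^{-1}(L_{\tau_1}-z)$, we see from (\ref{ltau}) that the scalar operator
\[
H_z=(T-a_2)\,\theta\,(T-a_1)-V
\]
is invertible for $z>0$. For $\tau\le\tau'$ we have $E_\tau(\theta E_{\tau'}f)=E_\tau(fE_{\tau'}\theta)$ and $E_{\tau'}(\theta E_\tau f)=(E_{\tau'}\theta)E_\tau f$. Expanding the product thus gives $H_z=U-W$, where $U=\theta(\eta-a_1)(\eta-a_2)-V$ is a multiplication operator and
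\begin{align*}
Wf&=\int_{\tau_1}^{\tau_2}\left[b_{2,\tau}E_\tau f+E_\tau(b_{1,\tau}f)\right]d\tau,\\
b_{i,\tau}&=\theta(\eta-a_i)-\int_\tau^{\tau_2}E_{\tau'}\theta\,d\tau'=\tau-\lambda_*+O(\rho).
\end{align*}
We fix $C_1$ so that $b_{i,\tau}\ge(\tau-\lambda_*)/2$ for $\tau\ge\tau_1$. Then $W$ preserves positivity.

The inverse $H_z^{-1}$ also preserves positivity for $0<z\le C_0\rho$. To see this, write $H_z=K-B_z$, with $K$ a constant so large that $B_z$ preserves positivity. The spectral radius of such an operator belongs to its spectrum \cite{schaefer}. Consequently $H_z^{-1}$ preserves positivity exactly when this radius is less than $K$. One direction is the Neumann series. For the other, a positive inverse dominates the partial sums of that series, so the radius is at most $K$, and equality would contradict invertibility. The first of these equivalent properties is closed in $z$ and the second is open. They hold at $z=C_0\rho$, where
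\[
{\rm Re}\,\EE[\bar fH_zf]\ge\EE\left[\left(-V-\tfrac14\theta(a_1-a_2)^2\right)|f|^2\right]\ge\tfrac12\rho\|f\|_2^2 .
\]
Hence they hold throughout the interval.

The function $\chi=H_z^{-1}1$ thus satisfies $\chi\ge1/K$ and $U\chi\ge W\chi$. For bounded $f\ge0$, the conditional Cauchy-Schwarz inequality gives
\begin{align*}
\EE[Uf^2]&\ge\int_{\tau_1}^{\tau_2}\EE\left[E_\tau(b_{2,\tau}f^2/\chi)\,E_\tau\chi+E_\tau(f^2/\chi)\,E_\tau(b_{1,\tau}\chi)\right]d\tau\\
&\ge\sum_{i=1}^2\int_{\tau_1}^{\tau_2}\EE\left[\big(E_\tau(f\sqrt{b_{i,\tau}})\big)^2\right]d\tau .
\end{align*}
We compare this with $\EE[fWf]=\sum_i\int\EE[E_\tau(b_{i,\tau}f)E_\tau f]\,d\tau$. For $b=b_{i,\tau}$ the difference of the integrands is a weighted variance of $\sqrt b$, so
\begin{align*}
E_\tau(bf)E_\tau f-\big(E_\tau(f\sqrt b)\big)^2
&\le E_\tau f\;E_\tau\big[f(\sqrt b-\sqrt{E_\tau b})^2\big]\\
&\le\frac{E_\tau f\;E_\tau[f(b-E_\tau b)^2]}{2(\tau-\lambda_*)} .
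\end{align*}
Put $\delta=\|u-E_{\tau_1}u\|_3$. We have $|b-E_\tau b|\le C\rho$. Moreover $\|b-E_\tau b\|_3\le C\delta$, because replacing $u$ by $E_{\tau_1}u$ makes $b$ measurable for ${\cal F}_{\tau_1}$ and changes it by $O(\delta)$ in $L^3$. We apply H\"older's inequality, integrate over $\tau$, and let $z\to0$. Writing $H[u]$ for $H_0$, we obtain
\begin{equation}
\label{key}
\EE\big(fH[u]f\big)\ge-C\rho|\ln\rho|\,\delta\,\|f\|_3^2
\end{equation}
for all bounded, ${\cal F}_{\tau_2}$-measurable $f\ge0$. This inequality takes the place of the second variation of an energy, which the chain need not possess.

\paragraph*{Step 4: absence of fine structure.}
We show that $\delta=0$ by comparing $u$ with a translate. The idea comes from the uniqueness proof for stable solutions of scalar elliptic equations with convex nonlinearity \cite{dupaigne}.

For each $N$, choose the translation by at most $N^{1-\tau_1}$ sites which moves $u^N$ farthest in $L^3$. Let $u'$ be the translated pattern, and $v=u'-u=(v_p,v_q)$. Translations commute with $\Lambda$, so (\ref{key}) holds for $u'$ with the same $\delta$. For $\tau>\tau_1$, the Fej\'er kernel has mass $O(N^{\tau_1-\tau})$ beyond $N^{1-\tau_1}$ sites. Thus $\|u-\Phi_\tau u\|_3\le\|v\|_3$, and letting $\tau\downarrow\tau_1$ gives $\delta\le\|v\|_3$. The translation acts as the identity on the subspace $\Lambda<\tau_1$, so $Tv=(\Lambda-\lambda_*)v$.

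Let bars denote the coefficients obtained by averaging the matrix (\ref{jordan}), at $z=0$, over the segment from $u$ to $u'$. Subtracting the two stationary equations gives
\[
v_q=\bar\theta\,(T-\bar a_1)v_p,\qquad \bar Hv_p=0 .
\]
In particular $\|v_q\|_3\le C\eta\|v_p\|_3$. Let $f_+$ and $f_-$ be the positive and negative parts of $v_p$. Since $\bar W$ preserves positivity,
\[
\EE(f_\pm\bar Hf_\pm)=-\EE(f_\pm\bar Wf_\mp)\le0 .
\]
Each of our operators has a quadratic form of the type $\EE[\theta(Tf-a_1f)(Tf-a_2f)-Vf^2]$. Passing from $\bar H$ to $H[u]$ or $H[u']$ changes $\theta$ and $a_i$ by $O(|v|)$, and so changes the first term by at most $C\eta\|v\|_3\|f\|_3^2$. By (\ref{vexp}) and smoothness, both $V(u')-\bar V$ and $\bar V-V(u)$ equal $\beta v_p/2+O(|v_q|+\rho|v|)$. Therefore
\[
\EE\big(f_+H[u']f_+\big)+\EE\big(f_-H[u]f_-\big)\le-\left(\tfrac12\beta-C\eta\right)\|v_p\|_3^3 .
\]
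By (\ref{key}) the left side is at least $-C\rho|\ln\rho|\,\|v_p\|_3^3$. For small $\eta$ and $\rho$ it follows that $v=0$, and hence $\delta=0$.

Thus $u$ is ${\cal F}_{\tau_1}$-measurable. If $f$ is the indicator of a set in ${\cal F}_{\tau_1}$, then $Tf=C_1\rho f$, and (\ref{key}) gives
\begin{equation}
\label{half}
\mu+\beta p+\beta'q\le C_2\rho^2\qquad\mbox{almost surely,}
\end{equation}
for a constant $C_2$. In the postponed case $\tau_1\ge1$ we have $|1-\lambda_*|\le C_1\rho$. Then (\ref{ltau}) with $\tau=1$ gives $\det[G'(u)-1]\ge0$, which yields (\ref{half}) directly.

\paragraph*{Step 5: absence of coarse structure.}
Since $\EE G(u)=0$, we have $\EE u=O(\rho^2)$. Averaging (\ref{half}) gives $\mu\le C\rho^2$. The affine function
\[
w(u)=C_2\rho^2-\beta p-\beta'q
\]
is nonnegative on the pattern. For any two points $u,u'$ of the plane with norm at most $\rho$, write again $v=u'-u$. Equations (\ref{jordan}) and (\ref{vexp}) give
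\begin{align}
\nonumber
Z(u,u')&\equiv v_q[G_p(u')-G_p(u)]-v_p[G_q(u')-G_q(u)]\\
\nonumber
&=v_q^2/\bar\theta+(\bar a_1-\bar a_2)v_pv_q-\bar Vv_p^2\\
\label{wedge}
&\ge\tfrac12v_q^2+\left(\tfrac12[w(u)+w(u')]-C\rho^2\right)v_p^2 .
\end{align}

Let $\Var_\tau$ and $\Cov_\tau$ be conditioned on ${\cal F}_\tau$. The covariance $\Cov_\tau(q,E_{\tau'}p)$ vanishes for $\tau'\le\tau$ and equals $\Cov_\tau(E_{\tau'}q,E_{\tau'}p)$ otherwise, so it is symmetric in $p$ and $q$. By (\ref{stat}) and (\ref{hier}),
\[
\Cov_\tau\big(q,G_p(u)\big)=\Cov_\tau\big(p,G_q(u)\big).
\]
This is analogous to the commutation relation of compensated compactness \cite{tartar}. It says that $Z$ has mean zero when $u$ and $u'$ are drawn independently from the conditional law of the pattern. Averaging (\ref{wedge}) in this way gives
\[
\Var_\tau q+(E_\tau w)\Var_\tau p\le C\rho^2\Var_\tau p .
\]
Wherever the conditional law is not a point mass, we thus have $\Var_\tau p>0$, $E_\tau w\le C\rho^2$, and $\Var_\tau q\le C\rho^4$. Since $0\le w\le C\rho$, we also have $\Var_\tau w\le C\rho^3$ there. As $w$ and $q$ are affine coordinates,
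\begin{equation}
\label{dich}
\mbox{either}\quad\Var_\tau u=0,\qquad\mbox{or}\quad w(E_\tau u)\le C\rho^2\ \mbox{ and }\ \Var_\tau u\le C\rho^3 .
\end{equation}

Take a finite grid from $0$ to $1$ with mesh at most $\rho^2$. For almost every point of the probability space, let $\tau$ be the first grid value at which $\Var_\tau u=0$. It exists because $E_1=1$. At that point $u=E_\tau u$ and $G(u)=E_\tau G(u)$. If $\tau=0$, then $G(u)=E_0\Lambda u=0$, so that $u=0$. Otherwise let $\sigma$ be the preceding grid value, and put $u'=E_\sigma u$. By (\ref{stat}) and (\ref{hier}),
\[
E_\tau G(u)-E_\sigma G(u)=\sigma(E_\tau u-E_\sigma u)+\int_\sigma^\tau(E_\tau u-E_{\tau'}u)\,d\tau' .
\]
The integral is $O(\rho^3)$, and $E_\sigma G(u)=G(u')+O(\rho^3)$ by (\ref{dich}). Thus $G(u')-G(u)=\sigma v+O(\rho^3)$, and $Z(u,u')=O(\rho^4)$. Now (\ref{wedge}) gives
\[
v_q^2+w(u)v_p^2\le C\rho^4 .
\]
Since $w(u')\le C\rho^2$, we also have $w(u)\le C(\rho^2+|v_p|)$. These two bounds imply $w(u)\le C\rho^{4/3}$. In all cases, then,
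\[
\|\beta p+\beta'q\|_\infty\le C\rho^{4/3}.
\]

Finally, (\ref{stat}) and (\ref{jordan}) give $(\Lambda-\lambda_*)(\beta p+\beta'q)=\beta q+O(\rho^2)$, and $\Lambda$ is bounded in $L^\infty$. Hence $q$, and then $p$, are $O(\rho^{4/3})$. Together with $\mu\le C\rho^2$ this means $\rho\le C\rho^{4/3}$, which is impossible for small positive $\rho$. This completes the proof of (iii).

\subsection{Pattern formation in the Meinhardt-Gierer model}

We now consider the example of Ref.~\cite{viana}. With concentrations measured in units of their equilibrium values, the kinetics are
\begin{equation}
\dot x=\mu_x\left(\frac{x^2}{y}-x\right),\qquad \dot y=\mu_y(x^2-y),\qquad 0<\mu_x<\mu_y .
\end{equation}
Put $\epsilon=\lambda_cD_x/\mu_x$. The condition $\Delta(\lambda_c)=0$ gives $0<\epsilon<1$ and
\begin{equation}
\label{gmq}
\frac{\lambda_cD_y}{\mu_y}=\frac{1+\epsilon}{1-\epsilon},\qquad
\frac{Q}{\lambda_c^2}=\frac{1-\epsilon}{\epsilon(1+\epsilon)} .
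\end{equation}
The null vectors are $\rr=(1,1-\epsilon)$ and $\bl=c_0\big(1/\mu_x,-(1-\epsilon)/(2\mu_y)\big)$, where $c_0>0$ because $\mu_x<\mu_y$. In terms of $u=(x-1,y-1)$, the nonlinear terms are exactly $\mu_x(u_1-u_2)^2/(1+u_2)$ and $\mu_yu_1^2$. Hence $\bn=(\mu_x\epsilon^2,\mu_y)$ and
\begin{equation}
\label{gmg}
g=\tfrac12c_0(2\epsilon-1)(1+\epsilon).
\end{equation}

For $\alpha=1$ we always have $Q\ge\lambda_c^2$, which by (\ref{gmq}) means $\epsilon\le\sqrt2-1<1/2$. So {\it the Meinhardt-Gierer chain with $\alpha=1$ has a discontinuous transition at every point of its threshold.} For $\alpha=0$ the transition is discontinuous whenever $D_x\ne\mu_x/2$ at threshold. Reference \cite{viana} takes $\mu_x=0.01$, $\mu_y=0.02$, and $D_y=0.2$. The infinite-chain thresholds are then $D_x=9/1100$ for $\alpha=0$ and $D_x=(3-2\sqrt2)/10$ for $\alpha=1$, and both transitions are discontinuous.

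In case (ii), put $\nu=\lambda^\infty_{2s}/\lambda^\infty_s>1$. Equation (\ref{landau}) becomes
\begin{equation}
\label{gml}
\frac{4\ell}{c_0}=2-2\epsilon-5\epsilon^2+\epsilon^3
+\frac{1-2\epsilon+\epsilon^4+\nu\epsilon^2(3\epsilon^2+4\epsilon-3)}{(\nu-1)\,[\nu\epsilon(1+\epsilon)-1+\epsilon]} .
\end{equation}
The point $Q=\frac23(\lambda_1^\infty)^2$ lies on the first side of the polygon (\ref{polygon}) and has $\epsilon=1/2$. There
\[
\frac{4\ell}{c_0}=-\frac18-\frac{1}{4(3\nu-2)}<0 .
\]
The point $Q=(\lambda^\infty_s)^2$ lies on side $s$ and has $\epsilon=\sqrt2-1$. There
\[
\frac{4\ell}{c_0}=13\sqrt2-18+(3-2\sqrt2)\frac{2-\sqrt2\,\nu}{(\nu-1)^2}>15\sqrt2-21>0,
\]
because the fraction is at least $-(2+\sqrt2)/4>-1$. Thus both kinds of transition occur for every $0<\alpha<1$. Near the first point, a stable pattern with one wavelength around the ring grows continuously, however long the ring is. Every side of the polygon also contains a segment on which the onset is discontinuous.

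\section{Conclusions}

We obtained the exact Turing threshold of a power-law chain for every size and range, together with the ordering of its modes. For $0<\alpha<1$ and $Q<1$ the threshold differs from that of Ref.~\cite{viana} even in the infinite chain, and stability can be lost and regained repeatedly as $\alpha$ increases. For $Q<1$, the number of maxima of the critical mode stays bounded when $0<\alpha<1$, grows as $N^{\sqrt Q}$ when $\alpha=1$, and is proportional to $N$ when $\alpha>1$.

For $0\le\alpha\le1$ we also determined the order of the transition. With generic kinetics, a continuous onset occurs exactly when the critical mode is an isolated one, as in case (ii), and the coefficient (\ref{landau}) is negative. At $\alpha=1$ a nonzero quadratic coefficient is enough to exclude every stable stationary state of small amplitude, however strong the cubic saturation.

The classification leaves out the degenerate cases $g=0$ in (i) and (iii) and $\ell=0$ in (ii), as well as the corners of the polygon and their limit $Q=1$. It does not cover $\alpha>1$. Stability is meant in the sense of (\ref{rate}), with the limit of long chains taken first. The proofs of (i) and (ii) also give unstable eigenvalues of finite chains, whereas that of (iii) gives exponential amplification over arbitrarily long times. When the transition is discontinuous, our argument does not say whether the chain settles into a large pattern or keeps evolving in time.

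\end{document}
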